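\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rr}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Desingularising higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22A22, 37B15}
\keywords{higher-rank graph; desingularisation; ample groupoid; aperiodicity}

\begin{document}

\begin{abstract}
We show that the $C^*$-algebra of every finitely aligned $k$-graph is a full corner in the $C^*$-algebra of a row-finite $(k+1)$-graph with no sources. For $k\ge2$ the increase in rank cannot be avoided if the diagonal is to be preserved. The construction also gives an intrinsic description of higher-rank graph groupoids: up to equivalence, they are exactly the ample groupoids which carry a cocycle into some $\ZZ^k$ with AF kernel. In an appendix we prove that no algorithm decides whether the $C^*$-algebra of a finite $2$-graph is simple, and that no effective list of moves classifies these algebras.
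\end{abstract}

\maketitle

\section{Introduction}

Most of the theory of graph $C^*$-algebras is written for row-finite graphs with no sources, and for directed graphs this costs nothing. A source is removed by attaching a tail \cite[Lemma~1.2]{BPRS}, and Drinen and Tomforde showed how to spread the edges at an infinite receiver along a tail \cite{DT}. The algebra of the original graph is a full corner in the algebra of this \emph{desingularisation}, so every Morita-invariant question can be settled in the row-finite setting.

No such reduction has been available for the $k$-graphs of Kumjian and Pask \cite{KP}. Finitely aligned $k$-graphs may have both sources and infinite receivers, and when Raeburn, Sims and Yeend introduced their $C^*$-algebras \cite{RSY}, they needed new Cuntz-Krieger relations and new proofs of the uniqueness theorems. Farthing \cite{F} and Webster \cite{W} later removed the sources from row-finite $k$-graphs. As far as we know the problem of removing infinite receivers has remained open, and theorems about row-finite $k$-graphs have had to be extended one at a time.

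Here we solve this problem. For every finitely aligned $k$-graph $\Lambda$ we construct a row-finite $(k+1)$-graph $\Gamma$ with no sources such that $C^*(\Lambda)$ is a full corner in $C^*(\Gamma)$, compatibly with the diagonals and the gauge actions (Theorem~\ref{thm:desing}). The earlier reductions keep the rank fixed, but in general this is impossible: for each $k\ge2$ we exhibit a finitely aligned $k$-graph which has no diagonal-preserving Morita equivalence with any row-finite $k$-graph (Theorem~\ref{thm:sharp}).

Attaching a tail delays different edges by different amounts, and when $k>1$ the factorisation rules prevent us from choosing these delays independently. We start instead from the fact, proved in \cite{RSY}, that the core of $C^*(\Lambda)$ is AF. It follows that the crossed product by the gauge action is AF, and is therefore described by a Bratteli diagram. The dual action of $\ZZ^k$ need not preserve the levels of this diagram, but we can choose the levels so that each generator of $\ZZ^k$ carries every level into the next. Each generator then supplies a new colour of edges, and the factorisation rules record that the generators commute. When $k=0$ this is Drinen's realisation of AF algebras as corners in graph algebras \cite{D}. The idea of using an extra colour to encode a direct limit also underlies the rank-two Bratteli diagrams of \cite{PRRS} and the linking graphs of \cite{KPS}, where the levels are assumed to be graphs already.

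Since we use nothing about $\Lambda$ except its AF core, we obtain considerably more than a desingularisation. An ample groupoid is equivalent to the groupoid of a higher-rank graph if and only if it has a cocycle into some $\ZZ^k$ whose kernel is AF (Theorem~\ref{thm:char}). So row-finite higher-rank graphs already model, up to Morita equivalence, all crossed products of Cantor sets by $\ZZ^k$, and all Deaconu-Renault algebras of commuting local homeomorphisms of totally disconnected spaces.

\smallskip

Section~\ref{sec:groupoids} contains the facts about AF groupoids which we need. In Section~\ref{sec:construction} we build a $(k+1)$-graph from a cocycle with AF kernel, and in Section~\ref{sec:theorems} we deduce the desingularisation and characterisation theorems. In Section~\ref{sec:sharp} we show that the extra colour is necessary.

Once a directed graph has been desingularised, one reads the structure of its algebra from its loops. In Appendix~\ref{app:undecidable}, which is independent of the other sections, we show that this second step has no effective analogue in higher rank. The hypothesis of the Cuntz-Krieger uniqueness theorem is undecidable even for finite $2$-graphs with one vertex.

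\section{Groupoids and matrix units}\label{sec:groupoids}

Our notation for $k$-graphs is that of \cite{RSY}. In particular, $\Lambda$ is \emph{row-finite} if every $v\Lambda^n$ is finite, and has \emph{no sources} if every $v\Lambda^n$ is nonempty. We write $\one$ for $(1,\dots,1)$, and call a path \emph{infinite} if its degree is $(\infty,\dots,\infty)$.

An \emph{ample} groupoid is a second-countable, locally compact, Hausdorff \'etale groupoid with totally disconnected unit space. A \emph{cocycle} is a continuous homomorphism into $\ZZ^k$. We write $\Rr$ for the discrete groupoid $\NN\times\NN$. Two ample groupoids $G$ and $G'$ are equivalent if and only if $G\times\Rr\cong G'\times\Rr$ \cite[Theorem~2.1]{CRS}, and $G$ is equivalent to its restriction to any open set which meets every orbit.

We recall from \cite{FMY} (see also \cite{W}) the groupoid of a finitely aligned $k$-graph $\Lambda$. The boundary-path space $\partial\Lambda$ contains all the infinite paths, and consists of them when $\Lambda$ is row-finite with no sources. It is closed under the shifts $\sigma^n$ and under prepending paths. The cylinder sets $Z(\lambda)=\{\lambda x:x\in s(\lambda)\partial\Lambda\}$ are nonempty, compact and open, and they and their complements generate the topology. For $s(\lambda)=s(\mu)$ put
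\[
Z(\lambda,\mu):=\{(\lambda x,d(\lambda)-d(\mu),\mu x):x\in Z(s(\lambda))\}\subset\partial\Lambda\times\ZZ^k\times\partial\Lambda .
\]
The union $G_\Lambda$ of these sets is an amenable ample groupoid in which they are compact open bisections, and
\begin{equation}\label{eq:product}
Z(\lambda,\mu)Z(\eta,\tau)=\bigcup_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\eta)}Z(\lambda\alpha,\tau\beta).
\end{equation}
The \emph{degree cocycle} is $c_\Lambda(x,n,y):=n$. There is an isomorphism $C^*(\Lambda)\cong C^*(G_\Lambda)$ which takes the \emph{diagonal} $D_\Lambda:=\overline{\operatorname{span}}\{s_\lambda s_\lambda^*\}$ onto $C_0(\partial\Lambda)$, and takes the gauge action to the action of $\TT^k$ induced by $c_\Lambda$.

\begin{dfn}
An ample groupoid is \emph{AF} if it is principal and each of its compact subsets is contained in a compact open subgroupoid.
\end{dfn}

This is one of the standard forms of the definition, and the next two lemmas are also standard (compare \cite{GPS}). We write $\langle C\rangle$ for the subgroupoid generated by $C$.

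\begin{lemma}\label{lem:generated}
Let $C$ be a compact open subset of an ample groupoid. If $\langle C\rangle$ is contained in a compact set, then it is compact and open. Hence open subgroupoids of AF groupoids are AF.
\end{lemma}

\begin{proof}
We may assume that $C=C^{-1}\supset r(C)$. A compact set is covered by finitely many bisections, so there exists $N$ such that at most $N$ elements of $\langle C\rangle$ have any given source. In a shortest expression $g_m\cdots g_1$ with $g_i\in C$ the partial products are distinct, so $m\le N$. Thus $\langle C\rangle=C^N$. For the last statement, enlarge a compact subset of the subgroupoid to a compact open one.
\end{proof}

\begin{dfn}
A \emph{system of matrix units} in an ample groupoid $H$ is a family $\Theta=\{\Theta_{ij}:i\sim j\}$ of nonempty compact open bisections, indexed by an equivalence relation on a finite set, such that
\begin{itemize}
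\item[(i)] the \emph{diagonal members} $\Theta_{ii}$ are disjoint subsets of $H^{(0)}$; and
\item[(ii)] $\Theta_{ij}^{-1}=\Theta_{ji}$ and $\Theta_{ij}\Theta_{jl}=\Theta_{il}$.
\end{itemize}
The equivalence classes are called \emph{blocks}. A set is \emph{$\Theta$-measurable} if it is a union of members of $\Theta$.
\end{dfn}

\begin{lemma}\label{lem:units}
For every finite family $\mathcal S$ of compact open bisections in an AF groupoid, there is a system $\Theta$ of matrix units such that every member of $\mathcal S$ is $\Theta$-measurable.
\end{lemma}

\begin{proof}
Choose a compact open subgroupoid $K$ containing $\bigcup\mathcal S$, and fix $x\in K^{(0)}$. There are finitely many $g\in K$ with source $x$, and they have distinct ranges. Choose compact open bisections $B_g\subset K$ containing them, with disjoint ranges and a common source $U=B_x$. Since $K$ is compact, we can shrink $U$ so that $K\cap s^{-1}(U)=\bigcup_gB_g$. We can also arrange that each $B_gB_h^{-1}$ is contained in or disjoint from each member of $\mathcal S$. The sets $B_gB_h^{-1}$ then form a system of matrix units whose union is the restriction of $K$ to the $K$-invariant compact open set $\bigcup_gr(B_g)$. Finitely many such invariant sets cover $K^{(0)}$. Make them disjoint by removing from each one the union of its predecessors, and take $\Theta$ to be the union of the correspondingly restricted systems.
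\end{proof}

Given a cocycle $c:G\to\ZZ^k$, the \emph{skew product} $H=G\times_c\ZZ^k$ is the space $G\times\ZZ^k$ with
\[
s(g,\ell)=(s(g),\ell),\qquad r(g,\ell)=(r(g),\ell+c(g)),\qquad (g,\ell+c(h))(h,\ell)=(gh,\ell).
\]
We call $\ell$ the \emph{level} of the unit $(x,\ell)$. The formula $\beta_n(g,\ell)=(g,\ell+n)$ defines an action of $\ZZ^k$ on $H$ by automorphisms. The proof of the next lemma is modelled on that of the finite union theorem for asymptotic dimension.

\begin{lemma}\label{lem:skew}
If $\ker c$ is AF, then so is $H=G\times_c\ZZ^k$.
\end{lemma}

\begin{proof}
For finite $L\subset\ZZ^k$, let $H_L$ be the restriction of $H$ to the units with level in $L$. Each $H_{\{\ell\}}$ is isomorphic to $\ker c$, so $H$ is principal. Every compact set lies in some $H_L$, so it suffices to show by induction on $|L|$ that $H_L$ is AF.

Write $L=L'\sqcup\{\ell\}$, and let $C=C^{-1}\supset r(C)$ be a compact open subset of $H_L$. Choose a compact subgroupoid $K'$ of $H_{L'}$ containing $C\cap H_{L'}$, put $D:=C\cup CK'C$, and choose a compact subgroupoid $K$ of $H_{\{\ell\}}$ containing $D\cap H_{\{\ell\}}$. Given a product of elements of $C$, cut it at each intermediate unit of level $\ell$. Every piece lies in $D$, and every piece other than the first and the last lies in $K$. Thus $\langle C\rangle\subset D\cup DKD$, and Lemma~\ref{lem:generated} applies.
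\end{proof}

\section{The graph of a cocycle}\label{sec:construction}

We number the colours of a $(k+1)$-graph $0,1,\dots,k$. For $n\in\ZZ^{k+1}$ we write $|n|:=n_0+\dots+n_k$ and $\bar n:=(n_1,\dots,n_k)$. Notice that $n\mapsto(|n|,\bar n)$ is an isomorphism of $\ZZ^{k+1}$ onto $\ZZ\times\ZZ^k$.

\begin{theorem}\label{thm:main}
Let $G$ be an ample groupoid, and let $c:G\to\ZZ^k$ be a cocycle whose kernel is AF. Let $\{X_i:i\in I\}$ be a partition of $G^{(0)}$ into nonempty compact open sets. Then there is a row-finite $(k+1)$-graph $\Gamma$ with no sources and no cycles, with $I\subset\Gamma^0$, such that
\begin{itemize}
\item[(i)] the set $U:=\bigcup_{i\in I}Z(i)$ meets every orbit of $G_\Gamma$; and
\item[(ii)] there is an isomorphism $G\cong G_\Gamma|_U$ which takes each $X_i$ onto $Z(i)$ and takes $c$ to $\overline{c_\Gamma}$.
\end{itemize}
\end{theorem}

We first define $\Gamma$, and then identify its groupoid in three lemmas. Let $H=G\times_c\ZZ^k$. It has only countably many compact open bisections, so by Lemmas~\ref{lem:units} and~\ref{lem:skew} we can choose systems of matrix units $\Theta^0,\Theta^1,\dots$ in $H$ such that
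\begin{itemize}
\item[(a)] for $B\in\Theta^j$, the sets $B,\beta_{e_1}(B),\dots,\beta_{e_k}(B)$ are $\Theta^{j+1}$-measurable; and
\item[(b)] every compact open bisection of $H$ is $\Theta^j$-measurable for large $j$.
\end{itemize}
By (a), for every $n\in\NN^{k+1}$,
\begin{equation}\label{eq:measurable}
B\text{ is $\Theta^j$-measurable}\quad\Longrightarrow\quad\beta_{\bar n}(B)\text{ is $\Theta^{j+|n|}$-measurable.}
\end{equation}
In each block of each $\Theta^j$ choose one diagonal member, and call it a \emph{base}.

\begin{dfn}
Each vertex $v$ of $\Gamma$ has a \emph{depth} $j(v)\in\NN$ and a nonempty $\Theta^{j(v)}$-measurable set $Y_v\subset H^{(0)}$. The vertices are
\begin{itemize}
\item the pairs $v=(j,V)$ in which $V$ is a base of $\Theta^j$, with $j(v):=j$ and $Y_v:=V$; and
\item the elements $i\in I$, with $Y_i:=X_i\times\{0\}$ and any depth $j(i)$ for which this set is measurable.
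\end{itemize}
For $n\in\NN^{k+1}\setminus\{0\}$, the paths of degree $n$ with range $v$ are the triples $\lambda=(v,n,B_\lambda)$ such that
\[
B_\lambda\in\Theta^{j(v)+|n|},\qquad s(B_\lambda)\text{ is a base of }\Theta^{j(v)+|n|},\qquad r(B_\lambda)\subset\beta_{\bar n}(Y_v).
\]
The source of $\lambda$ is the vertex $(j(v)+|n|,s(B_\lambda))$. The only path of degree $0$ at $v$ is $(v,0,Y_v)$. If $s(\lambda)=r(\mu)$, $d(\lambda)=n$ and $d(\mu)=m$, then
\[
\lambda\mu:=\big(r(\lambda),\,n+m,\,\beta_{\bar m}(B_\lambda)B_\mu\big).
\]
\end{dfn}

\begin{lemma}\label{lem:graph}
$\Gamma$ is a row-finite $(k+1)$-graph with no sources and no cycles. For each $v$ and $n$,
\begin{equation}\label{eq:partition}
\beta_{\bar n}(Y_v)=\bigsqcup_{\lambda\in v\Gamma^n}r(B_\lambda).
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\lambda\mu$ is a path. This is clear if $m=0$, so suppose that $m\ne0$ and let $J$ be the depth of $s(\mu)$. By \eqref{eq:measurable} the bisection $\beta_{\bar m}(B_\lambda)$ is a union of members of $\Theta^J$, and its source $\beta_{\bar m}(Y_{r(\mu)})$ contains the diagonal member $r(B_\mu)$. So exactly one of these members has source $r(B_\mu)$. Hence $\beta_{\bar m}(B_\lambda)B_\mu$ is a member of $\Theta^J$ with source $s(B_\mu)$, and its range lies in $\beta_{\bar m}(r(B_\lambda))\subset\beta_{\bar n+\bar m}(Y_{r(\lambda)})$. Composition is associative because $\beta$ is an action by automorphisms, and the paths of degree $0$ are identities.

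Equation~\eqref{eq:partition} is trivial for $n=0$. For $n\ne0$ the set $\beta_{\bar n}(Y_v)$ is a nonempty union of diagonal members of $\Theta^{j(v)+|n|}$, and each diagonal member is the range of exactly one member whose source is a base. This gives \eqref{eq:partition}, and shows that $v\Gamma^n$ is finite and nonempty.

For the factorisation property, fix $\lambda\in v\Gamma^n$. Applying \eqref{eq:partition} at $s(\lambda)$ shows that the sets $r(B_{\lambda\mu})$, for $\mu\in s(\lambda)\Gamma^m$, partition $\beta_{\bar m}(r(B_\lambda))$. So as $\lambda$ and $\mu$ both vary, they form a partition of $\beta_{\bar n+\bar m}(Y_v)$ into nonempty sets. Comparing this with \eqref{eq:partition} for $n+m$, we see that $(\lambda,\mu)\mapsto\lambda\mu$ is a bijection onto $v\Gamma^{n+m}$. Finally, there are no cycles because $j(s(\lambda))=j(r(\lambda))+|d(\lambda)|$.
\end{proof}

Let $Y$ be the disjoint union of the sets $Y_v$. We write its points as $y=(v,x,\ell)$ with $(x,\ell)\in Y_v$. The map $\pi(v,x,\ell):=x$ is a local homeomorphism onto $G^{(0)}$, so
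\[
\Gg:=\{(y,g,y')\in Y\times G\times Y:\pi(y)=r(g),\ \pi(y')=s(g)\}
\]
is an ample groupoid with unit space $Y$. For $y=(v,x,\ell)$ and $y'=(v',x',\ell')$, let $\hat c(y,g,y')$ be the unique $m\in\ZZ^{k+1}$ with
\begin{equation}\label{eq:chat}
|m|=j(v')-j(v)\qquad\text{and}\qquad\bar m=c(g)+\ell'-\ell .
\end{equation}
Then $\hat c$ is a cocycle on $\Gg$. For $\lambda\in\Gamma^n$ define
\[
Z_\lambda:=\Big\{\Big(\big(r(\lambda),\beta_{-\bar n}(r(h))\big),\ g,\ \big(s(\lambda),s(h)\big)\Big):h=(g,\ell)\in B_\lambda\Big\}.
\]
This is a compact open bisection of $\Gg$ with source $Y_{s(\lambda)}$, and $\hat c=n$ on $Z_\lambda$. The definition of composition in $\Gamma$ says that $Z_\lambda Z_\mu=Z_{\lambda\mu}$. Equation~\eqref{eq:partition} says that the sets $r(Z_\lambda)$, for $\lambda\in v\Gamma^n$, partition $Y_v$.

\begin{lemma}\label{lem:paths}
There is a homeomorphism $\xi:Y\to\partial\Gamma$ which takes $r(Z_\lambda)$ onto $Z(\lambda)$, and takes the action of $Z_\lambda$ to the map $x\mapsto\lambda x$.
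\end{lemma}

\begin{proof}
For $y\in Y_v$, let $\xi(y)(0,n)$ be the unique $\lambda\in v\Gamma^n$ with $y\in r(Z_\lambda)$. Since $r(Z_{\lambda\mu})\subset r(Z_\lambda)$, these are the initial segments of an infinite path $\xi(y)$. We have $\xi^{-1}(Z(\lambda))=r(Z_\lambda)$, so $\xi$ is continuous. It is surjective because a decreasing sequence of nonempty compact sets has nonempty intersection. When $n=(t,0,\dots,0)$ with $t\ge1$, the sets $r(Z_\lambda)$ are the diagonal members of $\Theta^{j(v)+t}$ contained in $Y_v$. By (b) these separate the points of $Y_v$ as $t$ varies, so $\xi$ is injective. Each $Y_v$ is compact, so $\xi$ is a homeomorphism. The last assertion holds because $Z_\lambda$ carries $r(Z_\mu)$ onto $r(Z_{\lambda\mu})$.
\end{proof}

\begin{lemma}\label{lem:cover}
The sets $Z_\lambda Z_\mu^{-1}$ with $s(\lambda)=s(\mu)$ cover $\Gg$.
\end{lemma}

\begin{proof}
Fix $(y,g,y')\in\Gg$ with $y=(v,x,\ell)$ and $y'=(v',x',\ell')$. Write $\hat c(y,g,y')=n-n'$ with $n,n'\in\NN^{k+1}\setminus\{0\}$. By \eqref{eq:chat} we have $j(v)+|n|=j(v')+|n'|=:J$, and the element $h:=(g,\ell'+\bar n')$ of $H$ satisfies
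\[
s(h)=\beta_{\bar n'}(x',\ell')\in\beta_{\bar n'}(Y_{v'})\qquad\text{and}\qquad r(h)=\beta_{\bar n}(x,\ell)\in\beta_{\bar n}(Y_v).
\]
Adding the same number to $n_0$ and $n'_0$ increases $J$ and does not change $h$. So by (b) we may assume that $h$ lies in a member of $\Theta^J$. This member has the form $BB'^{-1}$, where $B,B'\in\Theta^J$ both have as source the base of its block. The diagonal member $r(B)$ meets the $\Theta^J$-measurable set $\beta_{\bar n}(Y_v)$, and hence is contained in it. Thus $\lambda:=(v,n,B)$ is a path, and similarly so is $\mu:=(v',n',B')$. Writing $h=h_1h_2^{-1}$ with $h_1\in B$ and $h_2\in B'$ exhibits $(y,g,y')$ as an element of $Z_\lambda Z_\mu^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\Phi(y,g,y'):=(\xi(y),\hat c(y,g,y'),\xi(y'))$. By Lemma~\ref{lem:paths}, $\Phi$ maps each $Z_\lambda Z_\mu^{-1}$ homeomorphically onto $Z(\lambda,\mu)$. So by Lemma~\ref{lem:cover} it is a homomorphism of $\Gg$ onto $G_\Gamma$ and a local homeomorphism. If $\Phi(y,g,y')$ is a unit, then $y=y'$, and \eqref{eq:chat} gives $c(g)=0$. Then $g$ belongs to the isotropy of $\ker c$, and so is a unit. Thus $\Phi$ is an isomorphism.

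The map $\pi$ restricts to a homeomorphism of $\xi^{-1}(U)=\bigsqcup_{i\in I}Y_i$ onto $G^{(0)}$. Hence this set meets every orbit of $\Gg$, and $(y,g,y')\mapsto g$ is an isomorphism of the restriction of $\Gg$ onto $G$. All points of this set have level $0$, so the last assertion follows from \eqref{eq:chat}.
\end{proof}

\section{The main theorems}\label{sec:theorems}

In the situation of Theorem~\ref{thm:main}, the groupoid $G$ is equivalent to $G_\Gamma$, and is therefore amenable. The characteristic function of $U$ is the multiplier projection $P=\sum_{i\in I}s_i$ of $C^*(\Gamma)$. It is full because $U$ meets every orbit, and we have
\begin{equation}\label{eq:corner}
C^*(G)\cong C^*(G_\Gamma|_U)=PC^*(\Gamma)P .
\end{equation}
This isomorphism takes $C_0(G^{(0)})$ onto $PD_\Gamma$, and takes the action of $\TT^k$ induced by $c$ to the gauge action of $\{1\}\times\TT^k$.

\subsection{The desingularisation theorem}

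\begin{lemma}\label{lem:core}
If $\Lambda$ is a finitely aligned $k$-graph, then $\ker c_\Lambda$ is AF.
\end{lemma}

\begin{proof}
The kernel is principal because its elements have the form $(x,0,y)$. For finite $F\subset\Lambda$, let $K_F$ be the union of the sets $Z(\lambda,\mu)$ with $\lambda,\mu\in F$, $d(\lambda)=d(\mu)$ and $s(\lambda)=s(\mu)$. Every compact subset of the kernel lies in some $K_E$. Lemma~3.2 of \cite{RSY} provides a finite set $F\supset E$ with the following property: if $(\lambda,\mu)$ and $(\eta,\tau)$ are two such pairs in $F$, then $\lambda\alpha,\tau\beta\in F$ for all $(\alpha,\beta)\in\Lambda^{\min}(\mu,\eta)$. By \eqref{eq:product}, $K_F$ is a compact open subgroupoid.
\end{proof}

\begin{theorem}[The desingularisation theorem]\label{thm:desing}
Let $\Lambda$ be a finitely aligned $k$-graph. There is a row-finite $(k+1)$-graph $\Gamma$ with no sources, with $\Lambda^0\subset\Gamma^0$, such that $P:=\sum_{v\in\Lambda^0}s_v$ is a full multiplier projection of $C^*(\Gamma)$ and
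\[
C^*(\Lambda)\cong PC^*(\Gamma)P .
\]
The isomorphism takes $D_\Lambda$ onto $PD_\Gamma$, and takes the gauge action of $\TT^k$ to the gauge action of $\{1\}\times\TT^k$. The groupoids $G_\Lambda$ and $G_\Gamma$ are equivalent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:core} we can apply Theorem~\ref{thm:main} to $(G_\Lambda,c_\Lambda)$ and the partition $\{Z(v):v\in\Lambda^0\}$. Now use \eqref{eq:corner}.
\end{proof}

\begin{rmk}
Any Morita-invariant property shared by the algebras of all row-finite higher-rank graphs with no sources is therefore shared by the algebras of all finitely aligned ones. The same applies to Kumjian-Pask algebras over a commutative unital ring, because these are the Steinberg algebras of the groupoids $G_\Lambda$ \cite{CP}, and equivalent groupoids have Morita equivalent Steinberg algebras \cite{CS}.
\end{rmk}

\subsection{The characterisation theorem}

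\begin{theorem}\label{thm:char}
For an ample groupoid $G$, the following are equivalent.
\begin{itemize}
\item[(i)] For some $k$ there is a cocycle $G\to\ZZ^k$ whose kernel is AF.
\item[(ii)] $G$ is equivalent to the groupoid of a row-finite higher-rank graph with no sources and no cycles.
\item[(iii)] $G$ is equivalent to the groupoid of a finitely aligned higher-rank graph.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) implies (iii) trivially. If (iii) holds, then $G$ is isomorphic to an open subgroupoid of some $G_\Lambda\times\Rr$. The kernel of the cocycle induced on $G$ by $c_\Lambda$ is an open subgroupoid of $\ker c_\Lambda\times\Rr$, and so is AF by Lemmas~\ref{lem:core} and~\ref{lem:generated}.
\end{proof}

\begin{cor}\label{cor:examples}
Let $X$ be a second-countable, totally disconnected, locally compact Hausdorff space, and let $\Lambda$ be a finitely aligned $k$-graph. Each of the following is a full corner in the $C^*$-algebra of a row-finite $(k+1)$-graph with no sources:
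\begin{itemize}
\item[(i)] the crossed product of $C_0(X)$ by any action or partial action of $\ZZ^k$;
\item[(ii)] the $C^*$-algebra of the Deaconu-Renault groupoid of any action $T$ of $\NN^k$ on $X$ by local homeomorphisms;
\item[(iii)] the $C^*$-algebra of any open subgroupoid of $G_\Lambda$.
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{eq:corner} it suffices to check that the canonical cocycle has AF kernel. In (i) the kernel is the unit space. In (ii) it is principal, and each compact subset of it lies in a compact open subgroupoid $\{(x,0,y):x,y\in K,\ T^nx=T^ny\}$ with $K\subset X$ compact and open. In (iii) we use Lemmas~\ref{lem:core} and~\ref{lem:generated}.
\end{proof}

\section{The extra colour is necessary}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For each $k\ge2$ there is a finitely aligned $k$-graph $\Lambda$ with one vertex which has the following property. If $\Gamma$ is a row-finite graph of rank at most $k$, with or without sources, then $G_\Lambda$ is not equivalent to $G_\Gamma$, and no isomorphism $C^*(\Lambda)\otimes\Kk\to C^*(\Gamma)\otimes\Kk$ takes $D_\Lambda\otimes c_0$ onto $D_\Gamma\otimes c_0$.
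\end{theorem}

The obstruction is the following finiteness property of row-finite graphs.

\begin{lemma}\label{lem:finite}
Let $\Gamma$ be a row-finite higher-rank graph, let $C\subset G_\Gamma$ be compact, and fix $x\in\partial\Gamma$ and $M\in\NN$. Only finitely many elements of $G_\Gamma$ can be written as $g_N\cdots g_1$ with $g_i\in C$, $s(g_1)=x$,
\[
c_\Gamma(g_i\cdots g_1)\ge-M\one\text{ for all }i,\qquad\text{and}\qquad c_\Gamma(g_N\cdots g_1)\le M\one .
\]
\end{lemma}

\begin{proof}
Increasing $M$, we may assume that $C$ is covered by finitely many sets $Z(\lambda,\mu)$ with $d(\lambda),d(\mu)\le M\one$. We claim that each partial product has the form
\[
h=(\nu\sigma^m(x),\,d(\nu)-m,\,x)\qquad\text{with }m\le2M\one .
\]
The empty product has this form. Suppose that $h$ does, that $n:=c_\Gamma(h)\ge-M\one$, and that $g\in Z(\lambda,\mu)$ has source $r(h)$. Put $m':=m\vee(d(\mu)-n)$, so that $m'\le2M\one$. Both $\nu$ and $\mu$ are initial segments of $r(h)$, which has degree $d(x)+n$, so $m'\le d(x)$. Replacing $m$ by $m'$ and $\nu$ by $\nu\,x(m,m')$, we may assume that $\nu=\mu\nu'$. Then $gh$ has the required form with $\lambda\nu'$ in place of $\nu$.

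For the full product we have $d(\nu)\le3M\one$, and $r(\nu)$ is the range of one of finitely many paths $\lambda$. Since $\Gamma$ is row-finite, there are finitely many possibilities for $(\nu,m)$.
\end{proof}

We now describe $\Lambda$. Begin with the $2$-graph with one vertex whose blue edges (of degree $e_1$) are $a,p,a_0,a_1,\dots$ and whose red edges (of degree $e_2$) are $b,q,b_0,b_1,\dots$. The factorisation rules are
\begin{equation}\label{eq:rules}
pb_n=b_na_{n+1},\qquad a_{n+1}b_n=b_np,\qquad a_nb_n=qa_n,\qquad a_nq=b_na_n\qquad(n\ge0),
\end{equation}
and every other pair consisting of a blue edge and a red edge commutes. These rules give a bijection between blue-red and red-blue paths, so they determine a $2$-graph \cite[Section~6]{KP}.

In each commuting square $gh'=hg'$, with $g$ blue and $h$ red, either $h'=h$ or $g'=g$. So $|\Lambda^{\min}(g,h)|\le2$. A minimal common extension of two arbitrary paths is obtained by filling in a rectangle one square at a time, and hence the $2$-graph is finitely aligned. Let $\Lambda$ be its Cartesian product with $\NN^{k-2}$. Thus we add one edge $t_i$ of each colour $i=3,\dots,k$, which commutes with every other edge.

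Notice that $a$ commutes with every red edge and $b$ commutes with every blue edge. Let $z$ be the infinite path all of whose blue edges are $a$ and all of whose red edges are $b$. Then $az=bz=z$, and $t_iy=y$ for every infinite path $y$. By the \emph{blue ray} of $y$ we mean the sequence of segments $y(0,me_1)$, and the \emph{red ray} is defined similarly.

Suppose for contradiction that $G_\Lambda$ is equivalent to $G_\Gamma$, where $\Gamma$ is row-finite of rank $l\le k$. Compose the inclusion of $G_\Lambda$ in $G_\Lambda\times\Rr$, an isomorphism onto $G_\Gamma\times\Rr$, and the projection onto $G_\Gamma$. This gives a continuous homomorphism $\rho:G_\Lambda\to G_\Gamma$ which is injective on isotropy groups. It is finite-to-one because $\partial\Lambda$ is compact. Put $c':=c_\Gamma\circ\rho$. We have no prior information about how $c'$ is related to $c_\Lambda$, and our first task is to estimate it.

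For $\lambda\in\Lambda$ and an infinite path $y$, let $\kappa(\lambda,y):=c'(\lambda y,d(\lambda),y)$. Then
\begin{equation}\label{eq:kappa}
\kappa(\lambda\mu,y)=\kappa(\lambda,\mu y)+\kappa(\mu,y).
\end{equation}
Since $c'$ is continuous and $\partial\Lambda$ is compact, each function $\kappa(\lambda,\cdot)$ is bounded and depends only on an initial segment of $y$ of some fixed degree. Put $u_1:=\kappa(a,z)$, $u_2:=\kappa(b,z)$, and $u_i:=\kappa(t_i,z)$ for $i\ge3$. We write $O(1)$ for a vector whose norm is bounded by a constant depending only on $\rho$.

\begin{lemma}\label{lem:estimates}
There exists $L\in\NN$ such that, for every infinite path $y$,
\begin{itemize}
\item[(i)] $\kappa(t_i,y)=u_i$; $\kappa(a,y)=u_1$ if $y$ begins with $a^L$; and $\kappa(b,y)=u_2$ if $y$ begins with $b^L$;
\item[(ii)] $\kappa(a^m,y)=mu_1+O(1)$ and $\kappa(b^m,y)=mu_2+O(1)$ for all $m\in\NN$;
\item[(iii)] $\kappa(g,y)=O(1)$ for every edge $g$.
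\end{itemize}
\end{lemma}

\begin{proof}
Choose $L$ so that $\kappa(g,y)$ depends only on $y(0,L\one)$ when $g$ is $a$, $b$ or $t_i$. In each case of (i), $y$ agrees up to degree $L\one$ with $wz$ for some path $w$ which commutes with $g$. Indeed we can take $w=y(0,L\one)$ for $g=t_i$, $w=y(0,Le_2)$ for $g=a$, and $w=y(0,Le_1)$ for $g=b$. Since $gz=z$, applying \eqref{eq:kappa} to $gw=wg$ gives $\kappa(g,y)=\kappa(g,wz)=\kappa(g,z)$. This proves (i). Part (ii) follows, because all but at most $L$ of the terms in $\kappa(a^m,y)=\sum_{j<m}\kappa(a,a^jy)$ are equal to $u_1$, and similarly for $b$.

For (iii), let $h$ be any red edge. Applying \eqref{eq:kappa} to $ha^m=a^mh$ and using (ii) gives
\[
\kappa(h,y)-\kappa(h,a^my)=\kappa(a^m,y)-\kappa(a^m,hy)=O(1).
\]
If $y$ and $y'$ have the same red ray, then $a^my$ and $a^my'$ agree up to degree $m\one$, so $\kappa(h,a^my)=\kappa(h,a^my')$ for large $m$. Hence
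\begin{equation}\label{eq:ray}
\kappa(h,y)-\kappa(h,y')=O(1)\quad\text{if $h$ is red and $y,y'$ have the same red ray.}
\end{equation}
The bound here is independent of $h$. The same holds with blue in place of red.

Given $y$, let $y'$ be the infinite path which has the same blue ray as $y$ and all of whose red edges are $b$. The rule $pb_n=b_na_{n+1}$ gives
\[
\kappa(a_{n+1},y')=\kappa(p,b_ny')+\big(\kappa(b_n,y')-\kappa(b_n,a_{n+1}y')\big).
\]
The paths $y'$ and $a_{n+1}y'$ have the same red ray, so the right-hand side is $O(1)$ by \eqref{eq:ray}. The blue version of \eqref{eq:ray} now gives $\kappa(a_{n+1},y)=O(1)$. The same argument with the colours interchanged, using $qa_n=a_nb_n$, gives $\kappa(b_n,y)=O(1)$. Only finitely many edges remain.
\end{proof}

Let $S:=\{a,b,p,q,a_0,t_3,\dots,t_k\}$. A \emph{step} is an element $(gy,d(g),y)$ with $g\in S$ and $y$ infinite, or the inverse of such an element; we say that it \emph{prepends} or \emph{deletes} $g$. A \emph{walk} is a finite sequence of consecutive steps. Its \emph{height} at any stage is the value of $c'$ on the product of the steps taken so far. All steps lie in one compact set, and $\rho$ is finite-to-one, so Lemma~\ref{lem:finite} has the following consequence.
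\begin{itemize}
\item[$(*)$] For each $M$, the walks which start at $z$, have all heights at least $-M\one$, and have final height at most $M\one$, reach only finitely many endpoints.
\end{itemize}

\begin{lemma}\label{lem:direction}
There exists $m\in\ZZ^k$ such that $m_1,m_2\ge0$ and $\delta:=\sum_im_iu_i\ge\one$.
\end{lemma}

\begin{proof}
The isotropy group at $z$ is $\{(z,m,z):m\in\ZZ^k\}$, and $c'(z,m,z)=\sum_im_iu_i$. Both $\rho$ and $c_\Gamma$ are injective on isotropy groups, so $l=k$ and the $u_i$ generate a subgroup of finite index in $\ZZ^k$. Hence there exists $m$ with $\delta\ge\one$.

Suppose that $m_1<0$. Let $W$ be a walk from $z$ to $z$ which prepends each of $a,b,t_3,\dots,t_k$ the corresponding number $m_i$ of times, where a negative number means deletion. Let $W'$ be the opposite sequence of instructions, in which $m$ is replaced by $-m$. Starting at $z$, perform $W$ a total of $N$ times, then prepend $p$, and then perform $W'$ a total of $N$ times. The second half is possible because it visits only the paths $a^jpz$, and prepending $b$ or $t_i$ fixes these paths. By Lemma~\ref{lem:estimates}, the height after $j$ repetitions of $W$ is $j\delta$, and the height after $j$ repetitions of $W'$ is $(N-j)\delta+O(1)$. So the heights are bounded below and the final height is bounded, independently of $N$. But the endpoints $a^{N|m_1|}pz$ are distinct, which contradicts $(*)$. Thus $m_1\ge0$. Using $q$ in place of $p$ gives $m_2\ge0$.
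\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $m$ as in Lemma~\ref{lem:direction}. We will replace it by a large positive multiple, chosen below. We claim that there exists $M$ such that, for every $n$ and every infinite path $y$, there is a walk
\[
y\rightsquigarrow a_ny
\]
whose product is $(a_ny,e_1,y)$ and whose heights are all at least $-M\one$. We say that this walk is \emph{based} at $y$. For $n=0$ a single step will do.

Suppose that the walks for $n$ have been constructed. Arrows pointing to the left in the following diagrams are traversed backwards. For an infinite path $w$, put $w':=a^{m_1}w$. Since $qa_n=a_nb_n$ and $a$ commutes with $b_n$, we have a walk
\[
w\xrightarrow{\ a^{m_1}\ }w'\rightsquigarrow a_nw'\xrightarrow{\ q\ }a_nb_nw'\;\reflectbox{$\rightsquigarrow$}\;b_nw'\xleftarrow{\ a^{m_1}\ }b_nw,
\]
which we abbreviate to $w\Longrightarrow b_nw$. Let $T$ be the sequence of steps which prepends $t_i$ a total of $m_i$ times for each $i\ge3$. Put $y_1:=b^{m_2}y$ and $y_2:=a_{n+1}y_1=b^{m_2}a_{n+1}y$. Since $pb_n=b_na_{n+1}$, we have a walk
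\[
y\xrightarrow{\ T,\ b^{m_2}\ }y_1\Longrightarrow b_ny_1\xrightarrow{\ p\ }b_ny_2\Longleftarrow y_2\xleftarrow{\ T,\ b^{m_2}\ }a_{n+1}y
\]
whose product is $(a_{n+1}y,e_1,y)$.

This walk contains four of the walks for $n$, traversed in one direction or the other. They are based at the paths $\lambda y$, where $\lambda$ is one of
\[
a^{m_1}b^{m_2},\qquad b_na^{m_1}b^{m_2},\qquad a^{m_1}a_{n+1}b^{m_2},\qquad b_na^{m_1}a_{n+1}b^{m_2}.
\]
When the walk is at one of these base points, its height is
\[
\sum_{i\ge3}m_iu_i+\kappa(\lambda,y)=\delta+O(1)
\]
by Lemma~\ref{lem:estimates}. The error is bounded independently of $n$, $y$ and $m$, so we can fix the multiple of $m$ once and for all to make these four heights nonnegative. The inductive hypothesis then shows that the heights along the four subwalks are at least $-M\one$.

The number of other steps depends only on $m$. Each of these steps, and each complete subwalk, changes the height by $O(1)$, by Lemma~\ref{lem:estimates}(iii). So the remaining heights are also at least $-M\one$, provided that $M$ was chosen large enough in terms of $m$ and $\rho$. This proves the claim.

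Now take $y=z$. The final heights $\kappa(a_n,z)$ are bounded, and the endpoints $a_nz$ are distinct. This contradicts $(*)$, so $G_\Lambda$ is not equivalent to $G_\Gamma$.

The groupoids $G_\Lambda\times\Rr$ and $G_\Gamma\times\Rr$ have torsion-free abelian isotropy groups. For such groupoids, a diagonal-preserving isomorphism of the reduced $C^*$-algebras implies an isomorphism of the groupoids \cite[Theorem~3.3]{CRST}. This gives the last assertion.
\end{proof}

\begin{rmk}
For $k=1$ the rank need not be raised \cite{DT}. Theorem~\ref{thm:sharp} leaves open whether it can be kept fixed for $k\ge2$ by a Morita equivalence which ignores the diagonal.
\end{rmk}

\appendix
\section{Aperiodicity is undecidable}\label{app:undecidable}

The Cuntz-Krieger uniqueness theorem of \cite{RSY} assumes Condition~(B): for each vertex $v$ there is a boundary path $x$ with range $v$ such that the paths $\lambda x$, for $\lambda\in\Lambda v$, are distinct. For a finite directed graph this is checked by inspecting the loops. Davidson and Yang \cite{DY} showed how to test a $2$-graph with one vertex for any given period. We show that no procedure tests for all periods at once.

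\begin{theorem}\label{thm:undecidable}
Consider $2$-graphs $\Lambda$ with one vertex and with finitely many edges, at least two of each colour. The set of those for which $C^*(\Lambda)$ is simple is not recursively enumerable. In particular, no algorithm decides whether $C^*(\Lambda)$ is simple, or whether $\Lambda$ satisfies Condition~{\rm(B)}.
\end{theorem}

For these graphs the following are equivalent: Condition~(B) holds; $C^*(\Lambda)$ is simple; and $\sigma^m\ne\sigma^n$ on $\partial\Lambda$ whenever $m\ne n$. The first implies the second by \cite[Theorem~4.5]{RSY}, and the second implies the third by \cite[Theorem~3.1]{RS}. If (B) fails, then Baire's theorem gives $\lambda\ne\mu$ and $\nu$ such that $\lambda\nu x=\mu\nu x$ for all $x$. Then $m:=d(\lambda\nu)$ and $n:=d(\mu\nu)$ are distinct, and $\sigma^m=\sigma^n$ on $Z(\lambda\nu)$. Since $\sigma^m$ maps this set onto $\partial\Lambda$, they agree everywhere.

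A \emph{reversible cellular automaton} is a homeomorphism $\varphi$ of $A^\ZZ$ which commutes with the shift $\tau$, where $A$ is a finite set. It is specified by a finite local rule. Kari and Ollinger proved that it is undecidable whether such a $\varphi$ has finite order \cite{KO}. The automata of finite order can be enumerated, so those of infinite order cannot. We convert $\varphi$ into a $2$-graph using a form of Kari's block representation \cite{K}; related constructions appear in Nasu's theory of textile systems \cite{N}.

Search for $r\ge1$ such that $\varphi(x)_j$ and $\varphi^{-1}(x)_j$ depend only on $x_{j-r},\dots,x_{j+r}$, and put $R:=3r$. On $X:=A^\NN$ define
\[
(T_1x)_j:=\varphi(x)_{j+R}\qquad\text{and}\qquad(T_2x)_j:=\varphi^{-1}(x)_{j+R},
\]
where $x$ is extended arbitrarily to the left. Then $T_1T_2=T_2T_1=\tau^{2R}$.

\begin{lemma}\label{lem:automaton}
One can compute from $\varphi$ a finite $2$-graph $\Lambda$ with one vertex such that $(\partial\Lambda,\sigma^{e_1},\sigma^{e_2})$ is conjugate to $(X,T_1,T_2)$.
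\end{lemma}

\begin{proof}
For $w\in A^{2R}$ define maps of $X$ by $f_w(x):=T_2(wx)$ and $g_w(x):=T_1(wx)$. Then $T_1f_w=T_2g_w=\operatorname{id}$. The ranges of the $f_w$ cover $X$ because $T_2$ is onto, and likewise for the $g_w$.

We claim that $f_w$ and $f_{w'}$ are equal if their ranges meet. Applying $T_1$ shows that $f_w(x)=f_{w'}(x)$ for some $x$. So $\varphi^{-1}(wx)$ and $\varphi^{-1}(w'x)$ agree in positions $i\ge R$, and hence $w$ and $w'$ agree in positions $i\ge R+r$. Now let $y\in X$ be arbitrary. For $R\le i<2R-r$, the entry $\varphi^{-1}(wy)_i$ does not depend on $y$, and the same holds for $w'$. For $i\ge2R-r$ it depends only on the entries of $wy$ in positions at least $2R-2r=R+r$. In both cases $\varphi^{-1}(wy)_i=\varphi^{-1}(w'y)_i$, which proves the claim. The same argument applies to the $g_w$. Thus the sets of maps $E:=\{f_w\}$ and $F:=\{g_w\}$ can be computed, and the ranges of the maps in each set partition $X$.

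Next we claim that $f_wg_{w'}(x)=w''x$ for a word $w''\in A^{2R}$ which does not depend on $x$. Put $y:=g_{w'}(x)$ and $\zeta:=f_w(y)$. Then $\tau^{2R}\zeta=T_2T_1\zeta=x$. The entry $\zeta_j=\varphi^{-1}(wy)_{j+R}$ depends only on the entries of $wy$ in positions within $r$ of $j+R$, and $(wy)_i=\varphi(w'x)_{i-R}$ for $i\ge2R$. If $R+r\le j<2R$, it follows that $\zeta_j=w'_j$. If $j<R+r$, then $\zeta_j$ depends only on $w$ and on entries of $w'x$ in positions less than $R+3r=2R$. This proves the claim.

The ranges of the maps $fg$ partition $X$, so composition is a bijection of $E\times F$ onto the set of maps $x\mapsto wx$ with $w\in A^{2R}$. By symmetry the same is true of $F\times E$. The equations $fg=g'f'$ are therefore the factorisation rules of a $2$-graph $\Lambda$ with edge sets $E$ and $F$, and $\Lambda$ acts on $X$. The paths of degree $(n,n)$ act by prepending the words of length $2Rn$, each exactly once. This identifies $\partial\Lambda$ with $X$ so that prepending an edge is applying the corresponding map. Hence $\sigma^{e_i}$ is identified with $T_i$.
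\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given a reversible cellular automaton $\psi$, apply Lemma~\ref{lem:automaton} to $\varphi:=\psi\times\operatorname{id}$, where the second factor acts on $\{0,1\}^\ZZ$. This factor ensures that there are at least two edges of each colour. For $m,n\in\NN^2$ and $j:=m-n$, we have $\sigma^m=\sigma^n$ if and only if
\[
\tau^{R(j_1+j_2)}\varphi^{j_1-j_2}=\operatorname{id}.
\]
On the second factor this equation says that $j_1+j_2=0$, and then on the first it says that $\psi^{2j_1}=\operatorname{id}$. Thus $C^*(\Lambda)$ is simple if and only if $\psi$ has infinite order.
\end{proof}

Finite directed graphs have Morita equivalent $C^*$-algebras if and only if they are connected by moves from an explicit list \cite{ERRS}, and the search for such a list for $k$-graphs was begun in \cite{E+}. Any list of moves whose applicability can be confirmed by a finite computation generates a recursively enumerable equivalence relation. So the following corollary shows that no such list is complete, even for simple algebras.

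\begin{cor}
Let $\sim$ be a recursively enumerable equivalence relation on finite higher-rank graphs such that related graphs have Morita equivalent $C^*$-algebras. Then there are finite $2$-graphs $\Lambda\not\sim\Lambda'$, each with one vertex, whose $C^*$-algebras are simple and isomorphic.
\end{cor}

\begin{proof}
Let $\Lambda$ have one vertex, $m\ge2$ blue edges and $n\ge2$ red edges. Let $\Lambda'$ have the same edges, with every blue edge commuting with every red edge, so that $C^*(\Lambda')\cong\Oo_m\otimes\Oo_n$. If $C^*(\Lambda)$ is simple, then it is purely infinite \cite[Proposition~8.8]{S}, and hence is isomorphic to $\Oo_m\otimes\Oo_n$ by \cite[Corollary~5.3 and Examples~5.4(2)]{Ev}. So if the corollary were false, $C^*(\Lambda)$ would be simple if and only if $\Lambda\sim\Lambda'$. This contradicts Theorem~\ref{thm:undecidable}.
\end{proof}

\end{document}
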